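\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\st}[1]{\langle #1\rangle}
\begin{document}
\title{Triple points in the concentration-pressure diagram of Zr-rich PZT:\\
exact results for a layer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the phase diagram of Zr-rich PbZr$_{1-x}$Ti$_x$O$_3$ in a layer
theory containing the tilt-gradient and flexoelectric couplings. The Gibbs
energy is minimized over dipole sequences of all periods and amplitudes. We
give sharp bounds on the antiferroelectric field and prove the stability of
a period-six phase on one side of it and, under a stated condition, of a
ferrielectric phase on the other. A direct rhombohedral to antiferroelectric
transition is shown to require a minimum anisotropy energy. For deep dipole
wells its line ends at the first of a series of triple points, located in
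closed form. A triple point at which the antiferroelectric field closes
between longer- and shorter-period phases is impossible while the antipolar
amplitude is finite.
\end{abstract}
\maketitle

The solid solution PbZr$_{1-x}$Ti$_x$O$_3$ (PZT) is the standard
piezoelectric ceramic, and its Zr-rich members can be depolarized by a modest
pressure $p$. Under ambient conditions it is antiferroelectric for
$x\lesssim0.05$. This orthorhombic phase, called I, has space group $Pbam$,
and the Pb displacements in successive (110) layers follow the pattern
$\uparrow\uparrow\downarrow\downarrow$. With more Ti the material becomes a
rhombohedral ferroelectric, either F$_R$(LT), with tilted octahedra ($R3c$),
or F$_R$(HT), without tilts ($R3m$).

Souza Filho {\it et al.}~\cite{sf} combined their Raman measurements with
earlier data~\cite{bau,fur} into a concentration-pressure diagram. For
$x=0.06$ and $0.08$, F$_R$(LT) transforms directly into phase I. For
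$0.10\le x\le0.14$ an intermediate phase, assigned to F$_R$(HT), comes between
them, so that there is a triple point near $x=0.09$. At 2--4 GPa phase I gives
way to a phase I$'$. These authors also suggested a second triple point, where
the antiferroelectric field would end.

The origin of phase I has since become clearer. Tagantsev
{\it et al.}~\cite{tag} attributed it to flexoelectric coupling, and
\'I\~niguez {\it et al.}~\cite{ini} to a trilinear coupling with tilts.
Shapovalov and Stengel~\cite{ss} unified these pictures in a first-principles
functional with a ``rotopolar'' coupling between polarization, tilt and tilt
gradient. By numerical minimization and an approximate formula they obtained
the boundary between the modulated state and its uniform ferroelectric parent,
of symmetry $Ima2$. Being a continuum theory, theirs does not resolve
commensurate phases. Comparisons of selected structures~\cite{ara,zha} show
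that compression favors a ferrielectric $\uparrow\uparrow\downarrow$ state.

Related model chains have a long history. A period-six phase occurs in the
axial next-nearest-neighbor Ising model~\cite{fs}, and periods three, four and
six are found by comparing periodic solutions of frustrated $\phi^4$
chains~\cite{jt}. For long-range repulsion, Giuliani, Lebowitz and
Lieb~\cite{gll} proved periodicity of the ground states of Ising chains and of
continuum functionals. Those theorems do not cover dipoles of variable
amplitude on a lattice, the case needed here.

Our aim is to establish stable phases for that case, with no restriction on
the competing sequences, and to decide what the theory implies for both triple
points. The results are analytical. We report no measurement or simulation and
fit no coefficient.

Let $P_n$ be the polar displacement along $[1\bar10]$ in layer $n$, and let
$\psi_{j,n}$ be the amplitude of a mode $j$ between layers $n$ and $n+1$. The
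Gibbs energy is
\begin{equation}
\sum_n\Big\{U(P_n)+\frac G2(P_{n+1}-P_n)^2+\sum_j\Big[\frac{k_j}2\psi_{j,n}^2
+\frac{D_j}2(\psi_{j,n}-\psi_{j,n-1})^2
-w_jP_n(\psi_{j,n}-\psi_{j,n-1})\Big]\Big\}.
\label{model}
\end{equation}
There may be any finite, nonzero number of modes, with $k_j,D_j>0$ and
$w_j\ne0$. If $\psi$ is the longitudinal tilt, $w$ is proportional to the
uniform tilt, and Eq.~(\ref{model}) is a layer version of Eq.~(4) of
Ref.~\cite{ss} with $\psi$ treated harmonically. If $\psi$ is a shear strain,
$w$ is a flexoelectric coefficient. We take $U=aP^2/2+bP^4/4+\cdots$ to be an
even polynomial with $b>0$ and nonnegative higher coefficients. The uniform
tilt, the homogeneous strain and the chemical average are absorbed in the
coefficients, which are arbitrary continuous functions of $x$ and $p$.

Let $s$ denote the operator $(sP)_n=2P_n-P_{n+1}-P_{n-1}$, and also its
eigenvalue $2-2\cos q\in[0,4]$. Eliminating the $\psi_j$ gives the energy per
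layer
\begin{equation}
f=\av{U(P)}+\tfrac12\av{PKP},\qquad
K(s)=Gs-\sum\frac{w^2s}{k+Ds}.
\end{equation}
A bar denotes an average over layers, and unlabeled sums run over modes. A
state is called {\it stable} if it minimizes $f$ among all periodic sequences.
A bounded nonperiodic sequence cannot lie lower, since its long segments can
be repeated. Uniqueness is meant up to translation and reversal of $P$.

Expanding $1/(k+Ds)$ about $s=m$ with its exact remainder gives
\begin{gather}
K(s)=K(m)+(G-\Gamma_m)(s-m)+H_m(s)(s-m)^2,\label{exp}\\
\Gamma_m=\sum\frac{w^2k}{(k+mD)^2},\qquad
H_m(s)=\sum\frac{w^2kD}{(k+mD)^2(k+Ds)}.\nonumber
\end{gather}
Each $H_m$ is positive and strictly decreasing. We write
$U_m(P)=U(P)+K(m)P^2/2$, and $\st n$ for the pattern of $n$ layers up followed
by $n$ layers down.

We shall need the solution for rigid dipoles, $P_n=\sigma_n=\pm1$. Its
structure is known from Ref.~\cite{gll}; we derive it to fix the constants. Cut
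the chain at every sign change. Share the terms $k\psi^2/2$ on each cut equally
between the two blocks, and minimize each block separately. With
$\cosh\eta=1+k/2D$, the minimizer in a positive block of $\ell$ layers is
\begin{equation}
\psi_i=\frac{w\sinh[\eta(i-\ell/2)]}{D\sinh\eta\,\cosh(\eta\ell/2)},
\qquad i=0,\dots,\ell,
\label{block}
\end{equation}
and its energy is $-w\psi_\ell$. Each wall also costs $2G$. Hence
\begin{equation}
\frac12\sum_n\sigma_n(K\sigma)_n\ge\sum_{\rm blocks}2(G-T_\ell),\qquad
T_\ell=\sum\frac{w^2\tanh(\eta\ell/2)}{2D\sinh\eta}.
\label{rigid}
\end{equation}
Equality holds for equal blocks, whose minimizers match on the cuts. Thus
$\st n$ has energy $2(G-T_n)/n$ per layer, and it is degenerate with
$\st{n+1}$ at $G=G_n\equiv(n+1)T_n-nT_{n+1}$. Since $T_n$ is strictly concave,
$G_n$ increases strictly to $T_\infty$. The pattern $\st n$ is therefore the
best rigid one for $G_{n-1}\le G\le G_n$, with $G_0=-\infty$. In particular
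$T_2=\sum w^2/(k+2D)$ and
\begin{equation}
G_1=\sum\frac{w^2k}{(k+2D)(k+4D)},\qquad
G_2=\sum\frac{w^2k(k+5D)}{(k+D)(k+2D)(k+4D)}.
\end{equation}
Term-by-term comparison gives $\Gamma_3<G_1<\Gamma_2<G_2<\Gamma_1$ and
$G_2<T_2$.

\medskip
\noindent{\bf The antiferroelectric field}~--~Phase I is the state $\st2$. Its
amplitude $P_A\ge0$ minimizes $U_2$, and its energy is $f_A=U_2(P_A)$. When
$P_A>0$ we measure the depth of its well by $c=[U_2(0)-f_A]/P_A^2$. Put
$M=T_2-G_1$ and $h=H_2(4)$. We call a state {\it long-period} if
$\av{P_nP_{n+1}}>0$ and {\it short-period} if $\av{P_nP_{n+1}}<0$.

\smallskip
\noindent{\it Result 1. (a) If $P_A>0$, phase I can be stable only for
$G_1\le G\le G_2$.

\noindent(b) Let $P_A>0$ and $G=(1-t)\Gamma_2+tG_i$, with $i=1$ or $2$ and
$0\le t<1$. Phase I is the only stable state if
\begin{equation}
c>tM+\frac{t^2M^2}{2(1-t)h}.
\label{suff}
\end{equation}

\noindent(c) Any stable state other than $\st2$ is either long-period with
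$G>\Gamma_2$ or short-period with $G<\Gamma_2$.}
\smallskip

The window in (a) does not depend on $U$. It cannot be narrowed, because
Eq.~(\ref{suff}) covers every interior point once $c$ is large. For any $c>0$,
however small, Eq.~(\ref{suff}) covers a neighborhood of $\Gamma_2$.

For (a), compare $\st2$ with the patterns $\st1$ and $\st3$ at the same
amplitude $P_A$. The on-site energies are equal, so the rigid thresholds apply.

For (c), put $y=s-2$, so that $(yP)_n=-P_{n+1}-P_{n-1}$. Equation~(\ref{exp})
gives a decomposition of the Luttinger--Tisza type~\cite{lt},
\[
f-f_A=\av{U_2(P)-f_A}+\tfrac12\av{P\,y^2H_2P}-(G-\Gamma_2)\av{P_nP_{n+1}}.
\]
The first two terms are nonnegative. They vanish together only if $|P_n|=P_A$
and $P_{n+2}=-P_n$, that is, for $\st2$. Any other stable state therefore has
$(G-\Gamma_2)\av{P_nP_{n+1}}>0$.

For (b), write $P=P_A\sigma+v$, where $\sigma_n=\pm1$ is the sign of $P_n$. For
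$P\ge0$ the quotient
\[
\frac{U_2(P)-f_A}{(P-P_A)^2}
=\int_0^1(1-\tau)\,U_2''\big(P_A+\tau(P-P_A)\big)\,d\tau
\]
is nondecreasing, since $U'''\ge0$ there. It equals $c$ at $P=0$, so
$U_2(P_n)-f_A\ge cv_n^2$. Since $K$ is affine in $G$,
\[
K-K(2)=(1-t)y^2H_2+t\Lambda,\qquad
\Lambda=y\Big[G_i-\sum\frac{w^2k}{(k+2D)(k+Ds)}\Big].
\]
The bracket runs from $G_i-T_2$ to $G_i-G_1$, so $|\Lambda|\le M|y|\le2M$. The
pattern $\st2$ is a best rigid pattern at $G_i$, so
$\av{\sigma\Lambda\sigma}\ge0$. With $X^2=\av{(yP)^2}$ and $Y^2=\av{v^2}$,
\[
\av{P\Lambda P}=P_A^2\,\av{\sigma\Lambda\sigma}+2\,\av{v\Lambda P}
-\av{v\Lambda v}\ge-2MXY-2MY^2.
\]
It follows that
\[
2(f-f_A)\ge(1-t)hX^2-2tMXY+2(c-tM)Y^2.
\]
This form is positive definite under Eq.~(\ref{suff}), and $X=Y=0$ only for
$\st2$. Result 1 is proved.

\medskip
\noindent{\bf The phases on either side}~--~We next identify stable states
outside the window.

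\smallskip
\noindent{\it Result 2. (a) Let $G=\Gamma_1$ and $U_1''(0)<0$. For any $U$,
stable states exist, and all of them have period six with $P_{n+3}=-P_n$.

\noindent(b) If in addition $U$ is quartic, then throughout a neighborhood of
these coefficients the only stable state is $(A,B,A,-A,-B,-A)$, with $A<B<2A$.

\noindent(c) Let $U$ be quartic and $U_3''(0)<0$. Suppose that
$\max_jD_j/k_j$ and $|G-\Gamma_3|/H_3(0)$ are below a positive threshold
depending only on $U_3''(0)/H_3(0)$. Then the only stable state is the
ferrielectric $(A,A,-B)$, with $A<B<2A$.}
\smallskip

None of these statements requires small amplitudes. The proof writes the energy
as a sum of cluster terms that can be minimized simultaneously, a device
familiar for discrete spins~\cite{hs}. For a sequence $Q$ put $z=3-s$, so that
$(zQ)_n=Q_{n-1}+Q_n+Q_{n+1}$. Given an even potential $V$ and $\beta>0$, define
\begin{gather}
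E=\av{V(Q)}+\tfrac12\av{Q\,[\beta z^2+\delta z(3-z)-\gamma z^2(3-z)]\,Q},
\label{aux}\\
\Phi(Q_1,Q_2,Q_3)=\tfrac13\sum_{i=1}^3V(Q_i)+\tfrac12\beta u^2,\qquad
u=Q_1+Q_2+Q_3.\nonumber
\end{gather}
For $\delta=\gamma=0$, $E$ is the mean of $\Phi$ over consecutive triples.
Since $\Phi$ is symmetric, repeating a minimizing triple minimizes $E$.

Now take $Q_n=(-1)^nP_n$, which turns $s-1$ into $z$. In Eq.~(\ref{exp}) with
$m=1$, use $H_1(s)\ge H_1(4)$. This gives $f\ge E$ with
\begin{equation}
V=U_1,\qquad\delta=(G-\Gamma_1)/3,\qquad\beta=H_1(4)+\delta,\qquad\gamma=0.
\label{six}
\end{equation}
Equality holds exactly when $P$ contains only $s=1$ and $s=4$, that is, when
$Q_{n+3}=Q_n$. At $G=\Gamma_1$ the minimum of $E$ is attained by such a
sequence, so every stable state has $P_{n+3}=-P_n$. The minimizing triple is
nonzero because $V''(0)<0$. It is not constant, since reversing one entry would
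then lower $|u|$. The period is thus exactly six, which proves (a).

For the ferrielectric take $Q=P$ and $m=3$. The inequality
$1/(k+Ds)\ge(1-Ds/k)/k$ gives $f\ge E$ with
\begin{equation}
V=U_3,\qquad\delta=(\Gamma_3-G)/3,\qquad\beta=H_3(0)+\delta,\qquad
\gamma=H_3(0)\max_jD_j/k_j.
\label{three}
\end{equation}
Equality again holds when $Q_{n+3}=Q_n$. Parts (b) and (c) therefore follow
from one claim: for $V=-\alpha Q^2/2+bQ^4/4$ with $\alpha>0$, and for small
$|\delta|$ and $\gamma$, the only minimizer of $E$ is $(A,A,-B)$ repeated.

We first find the minimizers of $\Phi$. Each entry is a root of
\begin{equation}
bQ^3-\alpha Q+3\beta u=0.
\label{cubic}
\end{equation}
On the plane $u=0$ one has $\sum_iQ_i^4=\frac12(\sum_iQ_i^2)^2$, so the minimum
over this plane is attained on a whole circle. Only finitely many points of the
plane satisfy Eq.~(\ref{cubic}). Hence $u\ne0$ at a global minimum, and no
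entry vanishes. Three distinct roots would sum to zero, so two entries
coincide. The entries do not all have the same sign, since reversing the
smallest would lower $|u|$. The triple is therefore $\pm(A,A,-B)$ with $A,B>0$,
up to order.

The third root of the cubic is $B-A$. Comparing coefficients gives
$\alpha=b(A^2-AB+B^2)$ and $bAB(B-A)=3\beta(2A-B)$. Thus $\rho=B/A$ lies in
$(1,2)$ and obeys
\[
\frac{\rho(\rho-1)}{(2-\rho)(1-\rho+\rho^2)}=\frac{3\beta}{\alpha}.
\]
The left side increases from $0$ to $\infty$, so $A$ and $B$ are unique and
$\Phi$ has six minimizers. They are nondegenerate, because
$V''(A)=b(2A-B)(A+B)$ and $V''(B)=b(2B-A)(A+B)$ are positive. Since $A\ne B$,
two entries of a minimizer determine the third.

It follows that
\[
\Psi=\Phi(Q_1,Q_2,Q_3)+\Phi(Q_2,Q_3,Q_4)-2\min\Phi
\]
is nonnegative, grows quartically, and has six nondegenerate zeros, each with
$Q_4=Q_1$. The $\delta$ and $\gamma$ terms of $E$ are the means of
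$\frac12\delta(Q_4-Q_1)(Q_3-Q_2)$ and $-\frac12\gamma(Q_4-Q_1)^2$ over
consecutive quadruples.

The $\delta$ term vanishes only to first order at the zeros of $\Psi$, and we
correct it by a term of zero mean. Choose a smooth function $\chi$ of three
variables, with compact support and invariant under cyclic permutations. Near
each minimizer $(m_1,m_2,m_3)$ of $\Phi$, let it be linear with gradient
$(m_3-m_2,\,m_1-m_3,\,m_2-m_1)$. This prescription respects the cyclic
symmetry. Put
\[
Z=(Q_4-Q_1)(Q_3-Q_2)-\chi(Q_2,Q_3,Q_4)+\chi(Q_1,Q_2,Q_3).
\]
The $\chi$ terms cancel on averaging. Near a zero of $\Psi$ one has
$Z=(Q_4-Q_1)(Q_3-m_3-Q_2+m_2)$, which is of second order, and at infinity $Z$
grows at most quadratically. Hence $|Z|+(Q_4-Q_1)^2\le C\Psi$ everywhere, with
$C$ locally bounded in $\alpha$ and $\beta$. For $|\delta|,\gamma\le1/(2C)$,
\[
E-\min\Phi=\tfrac12\av{\Psi+\delta Z-\gamma(Q_4-Q_1)^2}\ge\tfrac14\av\Psi .
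\]
Both sides vanish for the repeated minimizing triple, and $\av\Psi>0$ for every
other periodic sequence. This proves the claim. Rescaling $Q$ and $E$ shows
that the thresholds for $\delta/\beta$ and $\gamma/\beta$ depend only on
$\alpha/\beta$, which completes Result 2.

Other phases may occupy the gaps between these fields. For deep wells we can
close the gaps.

\smallskip
\noindent{\it Result 3. Let $U=b(P^2-P_0^2)^2/4$ up to a constant, with $P_0$
fixed, and let $G$ range over a compact interval below $T_\infty$. For all
sufficiently large $b$, every stable state has a sign pattern $\st n$. The
phases $\st n$ and $\st{n+1}$ are separated by a single first-order transition,
at $G=G_n+O(1/b)$.}
\smallskip

Set $P_0=1$, and let $C$ denote constants independent of $b$. The matrix
elements of $K$ obey $|K_{nm}|\le Ce^{-\eta_0|n-m|}$, where
$\eta_0=\min_j\eta_j$. Varying one layer of a stable state gives
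\[
bP_n(P_n^2-1)=-(KP)_n,\qquad b(3P_n^2-1)\ge-K_{nn}.
\]
The equation, taken at the largest $|P_n|$, bounds the sequence. It then places
each $P_n$ within $C/b$ of $0$ or $\pm1$, and the inequality excludes $0$. Thus
$P=\sigma+v$ with
\[
v_n=-\frac{(KP)_n}{bP_n(P_n+\sigma_n)},\qquad|v_n|\le C/b.
\]
For large $b$ this is a contraction, and it determines $v$ for every $\sigma$.
For two sign sequences it gives
\[
|v_n-\tilde v_n|\le\frac Cb\sum_me^{-\eta_0|n-m|}
\big(|v_m-\tilde v_m|+|\sigma_m-\tilde\sigma_m|\big).
\]
Suppose that they agree within distance $d$ of layer $n_0$. Taking the supremum
with weight $e^{-\eta_0|n-n_0|/2}$ bounds the weighted difference by
$(C/b)e^{-\eta_0d/2}$. Consider the relaxation energy
\[
r_n=\tfrac14b(P_n^2-1)^2+\tfrac12P_n(KP)_n-\tfrac12\sigma_n(K\sigma)_n .
\]
It obeys $|r_n|\le C/b$, and its values at $n_0$ for the two sequences differ
by at most $(C/b)e^{-\eta_0d/2}$.

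The best rigid energy per layer is negative, whereas $2(G-T_\ell)/\ell\to0$. We
can therefore fix $L$ and $\mu>0$ so that blocks longer than $L$ exceed the
optimum by at least $\mu$ per layer. The uniform state counts as such a block.
A wall between unequal blocks of lengths at most $L$ also adds at least $\mu$
to the right side of Eq.~(\ref{rigid}), after reducing $\mu$ if necessary.
Indeed, the two block energies are strictly convex, and by Eq.~(\ref{block})
their minimizers disagree on the cut.

Call each such wall, and each layer of a long block, a fault. Suppose that a
period of $N$ layers contains $N_f$ faults. A layer in a block of length
$\ell\le L$ sees the pattern $\st\ell$ as far as the nearest fault. Summing the
estimates on $r_n$ gives
\[
Nf\ge N\min_{\ell\le L}f_\ell+(\mu-C/b)N_f,
\]
where $f_\ell$ is the energy of the relaxed pattern $\st\ell$. For large $b$ a
stable state has $N_f=0$. Finally, $f_\ell=\min U+2(G-T_\ell)/\ell+O(1/b)$ and
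$df_\ell/dG=\frac12\av{(P_{n+1}-P_n)^2}=2/\ell+O(1/b)$. The branches therefore
cross once, with different slopes and in the rigid order. All the estimates are
locally uniform in the other coefficients. Result 3 is proved.

Results 2(c) and 3 describe different regimes. In the deep-well limit the
short-period neighbor of phase I is $\uparrow\downarrow$, so the ferrielectric
owes its stability to the variable amplitude.

\medskip
\noindent{\bf The rhombohedral boundary and the triple points}~--~The
F$_R$(LT) phase has a different tilt axis and is not a state of
Eq.~(\ref{model}). We admit it as a competing bulk phase with an arbitrary
continuous Gibbs energy $g_R(x,p)$. Let $P_F>0$ minimize $U$, so that $U(P_F)$
is the energy of the uniform orthorhombic ferroelectric. Then
$\Delta=U(P_F)-g_R$ is the anisotropy energy gained by turning the polarization
and the tilt from $[1\bar10]$ to $[1\bar11]$.

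At a direct equilibrium transition from F$_R$(LT) to phase I,
\[
g_R=f_A\le U_2(P_F)=U(P_F)+(G-T_2)P_F^2 .
\]
Result 1(a) gives $G\le G_2$, and so
\begin{equation}
\Delta\ge(T_2-G_2)P_F^2=4P_F^2\sum\frac{w^2D^2}{(k+D)(k+2D)(k+4D)}>0 .
\label{gap}
\end{equation}
This holds for every $U$. In particular, phase I never borders its own
ferroelectric parent, for which $\Delta=0$. In the layer theory, the
$Pbam$--$Ima2$ line of Ref.~\cite{ss} is replaced by a band of other phases.

Now follow the curve $g_R=f_A$ toward larger $x$, with $P_A>0$. Suppose that
$G$ starts at $\Gamma_2$, stays at or above it, and eventually exceeds $G_2$.
By Result 1(b), the first part of the curve is a true coexistence line. By
Result 1(a), this line ends, at a point where $\Gamma_2<G\le G_2$. Arbitrarily
near that point a third state lies below both phases, and by Result 1(c) it is
long-period. Wherever $G>G_2$ on the curve, compression cannot lead from
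F$_R$(LT) to phase I without an intermediate phase. This is the arrangement
observed near $x=0.09$~\cite{sf}.

The assumed trend is the one expected if Ti weakens the tilt, since the
rotopolar contribution to every threshold is proportional to $w^2$.
Equation~(\ref{gap}) shows that a sufficient loss of anisotropy also ends the
direct line.

For deep wells, Result 3 identifies the third phase as $\st3$. On the boundary
between $\st n$ and $\st{n+1}$ the energy is
$\min U-2P_0^2(T_{n+1}-T_n)+O(1/b)$. These two phases therefore meet F$_R$(LT)
at $G=G_n$ and $\Delta=\Delta_n$, up to $O(1/b)$, where
\begin{equation}
\Delta_n=P_0^2\sum\frac{w^2}
{2D\cosh(\eta/2)\cosh(n\eta/2)\cosh[(n+1)\eta/2]} .
\label{series}
\end{equation}
To this accuracy, F$_R$(LT) borders $\st n$ for
$\Delta_n<\Delta<\Delta_{n-1}$. The value $\Delta_2$ equals the right side of
Eq.~(\ref{gap}), so that bound is sharp. The end of the direct line is thus the
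first of a series of triple points. Result 3 covers any prescribed finite
number of them once $b$ is large enough.

The second triple point suggested in Ref.~\cite{sf} would close the field of
phase I between its two neighbors. Suppose that a long-period field and a
short-period field touch. By Result 1(c), $G=\Gamma_2$ at the point of contact.
If $P_A>0$ there, Eq.~(\ref{suff}) holds in a whole neighborhood and excludes
both fields. If $a+K(2)>0$, Eq.~(\ref{exp}) makes $a+K(s)$ positive for all $s$
in a neighborhood, and only $P=0$ is stable. The only remaining possibility is
\begin{equation}
G=\Gamma_2,\qquad a=\sum\frac{4w^2D}{(k+2D)^2},
\end{equation}
where the antipolar amplitude vanishes. The states of Results 2(b) and 2(c) are
long-period and short-period, respectively. Thus, if the intermediate phase is
the period-six state and I$'$ is $\uparrow\uparrow\downarrow$, the second
triple point cannot occur at finite amplitude. This is so however the
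coefficients depend on $x$ and $p$.

These conclusions are proved for Eq.~(\ref{model}), and their application to
the ceramic remains to be tested. We have not computed the value $x=0.09$,
which would require the coefficients of the alloy, and we have not excluded
F$_R$(HT) as a further competitor. Diffraction at $x=0.10$ and 0.6--0.8 GPa
would distinguish the two assignments. The period-six phase has no net
polarization, keeps the antiphase tilt reflections, and has satellites at
$(\frac16,\frac16,0)$. The $R3m$ phase is polar and has neither set of
reflections. Satellites along $[110]$ have been seen between the ferroelectric
and antiferroelectric states of PbZrO$_3$ as the temperature is
varied~\cite{xu}. If the second triple point were found at finite amplitude,
it would indicate a neighbor outside these two classes, such as the $Pnam$ or
$Pmc2_1$ structures with their additional tilts~\cite{bak,zha}.

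In conclusion, the layer theory confines the antiferroelectric phase to a sharp
window that is independent of the local potential. Period-six and ferrielectric
states are global minima in open regions on opposite sides of it. The direct
transition from the rhombohedral phase requires the minimum anisotropy of
Eq.~(\ref{gap}), and for deep wells it ends at the first of the triple points
of Eq.~(\ref{series}). The antiferroelectric field cannot be closed between
long-period and short-period phases unless its order parameter vanishes.

\end{document}
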